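\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\h}{\operatorname{H}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\title{Massey obstructions of every length in Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$ and every $n\ge 5$, we construct $n$ classes in the mod-$p$
Galois cohomology of a complex function field whose Massey product is not defined,
although all its proper subproducts vanish. The existence of a unipotent Galois
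representation with prescribed near-diagonal therefore cannot be tested on blocks
of bounded size. The obstruction is a cup-product in degree four on a projective
model of the field. We show that it is non-zero by finding continuous sections of
splitting varieties over real tori.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G_F$ be the absolute Galois group of a field $F$, and let $p$ be a prime. A
basic question about the nilpotent quotients of $G_F$ is to decide which sequences
$x_1,\dots,x_n\in\h^1(F,\F_p)$ occur just above the diagonal of a unipotent
upper-triangular representation of $G_F$. When a sequence does occur, one says that
the Massey product $\langle x_1,\dots,x_n\rangle$ \emph{vanishes}.

The diagonal blocks of such a representation give a necessary condition: every
proper subproduct $\langle x_i,\dots,x_j\rangle$ has to vanish. Let us call a
sequence \emph{critical} if it meets this condition while its own Massey product
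does not vanish. A Massey product vanishes exactly when it contains no critical
block, so the critical sequences are the minimal obstructions. If their lengths
were bounded, the question above would reduce to finitely many values of $n$. We
show that they are unbounded, at every prime.

\medskip
\noindent{\sc Main Theorem --} {\em Let $p$ be a prime. There exist a field
$F\supset\C$, with $G_F$ a pro-$p$ group, and $a,b,c,d\in\h^1(F,\F_p)$, such that
for every $m\ge2$ the Massey product
\[ \langle a,b,\underbrace{c,\dots,c}_{m},d\rangle \]
is not defined, while all its proper subproducts vanish. In particular, $F$ has
critical sequences of every length $n\ge5$.}
\medskip

For a single value of $m$, one may instead take $F$ to be the function field of a
complex fourfold. Together with the known results in lengths $3$ and $4$, the
theorem shows that, for each $p$, the only length $n\ge 3$ in which no field has a
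critical sequence is $n=3$.

The reason why $a$ and $d$ interact over an arbitrary distance is geometric. Suppose
that the four classes are unramified on a projective variety $X$. The class
$a\cup b\in\h^2(X,\F_p)$ forces any defining system over $\C(X)$ to ramify along
certain divisors. Inertia commutes with the decomposition group, and this
commutation carries information from one end of the matrix to the other. The outcome
is that $c$ and $d$ are linearly dependent on each of these divisors.

\[ \star\star\star \]

Here is how this fits with earlier work. Hopkins and Wickelgren \cite{HoW} used a
splitting variety to prove that defined triple products vanish modulo $2$ over
number fields. Min\'a\v{c} and T\^an \cite{MT1,MT2} then conjectured that every
defined product of length at least $3$ vanishes, over every field. This holds in
length $3$, by work of Matzri, Efrat--Matzri and Min\'a\v{c}--T\^an
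\cite{Ma,EM,MT2}. In length $4$ and for $p=2$, it was proved over number fields by
Guillot, Min\'a\v{c} and Topaz, with an appendix by Wittenberg \cite{GMT}, and over
all fields by Merkurjev and Scavia \cite{MS2}. Harpaz and Wittenberg \cite{HW}
proved it over number fields for all $n$ and $p$.

The critical sequences of length at least $3$ that we know from the literature all
have length $4$. The first, over $\Q$ and with $p=2$, is due to Harpaz and
Wittenberg \cite[Example A.15]{GMT}. Its product is not defined, a phenomenon
measured by Isaksen's coindeterminacy \cite{Is}. Merkurjev and Scavia
\cite{MS1,MS3} found undefined examples for every $p$, over fields containing all
roots of unity. Very recently Min\'a\v{c}, T\^an and Tho \cite{MTT} found critical
sequences whose product \emph{is} defined, for $p$ odd, and so disproved the
conjecture.

We should say plainly what is not proved here. The paper \cite{MTT} asks for which
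lengths, primes and fields every defined product vanishes. We do not answer that
question, since our products are not defined. What we settle, for all $n$ and $p$,
is the variant in which ``defined'' is weakened to ``all proper subproducts
vanish''.

\[ \star\star\star \]

\subsection{Basic Notation}
Cohomology has coefficients in $\F_p$, and homology has coefficients in $\Z$, unless
others are shown. A complex variety is given its classical topology. If $X$ is
smooth and connected, then $\h^1(X)$ injects into $\h^1(\C(X))$, and we use the same
letter for a class and for its image. Inside a Massey product, $c^{[m]}$ stands for
$m$ consecutive copies of $c$.

\subsection{The Groups $\U_{n+1}$}
Let $\U_{n+1}$ be the group of unipotent upper-triangular matrices of size $n+1$
over $\F_p$. We write $e_{ij}$ for the elementary matrix with entry $1$ in position
$(i,j)$, and we put
\[ s_i(g)=g_{i,i+1},\qquad t_i(g)=g_{i,i+2}. \]
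The \emph{near-diagonal} $s=(s_1,\dots,s_n)\colon\U_{n+1}\to\F_p^n$ is a
homomorphism. The quotient of $\U_{n+1}$ by its centre $\langle e_{1,n+1}\rangle$ is
denoted by $\overline\U_{n+1}$.

\subsection{Massey Products}
Following Dwyer \cite{Dw}, we say that $\langle x_1,\dots,x_n\rangle$
{\bf vanishes}, respectively {\bf is defined}, if there is a continuous homomorphism
from $G_F$ to $\U_{n+1}$, respectively to $\overline\U_{n+1}$, with near-diagonal
$(x_1,\dots,x_n)$. A homomorphism of the second kind is a {\bf defining system}. The
{\bf proper subproducts} are the $\langle x_i,\dots,x_j\rangle$ with $i<j$ and
$(i,j)\neq(1,n)$.

\subsection{Main Results}
Our first theorem is the obstruction.

\begin{maintheorem}\label{thmA}
Let $X$ be a smooth, connected, projective complex variety. Let
$a,b,c,d\in\h^1(X)$, with $c\cup c=0$ in $\h^2(X)$. If
$\langle a,b,c^{[m]},d\rangle$ is defined over $\C(X)$ for some $m\ge2$, then
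\[ a\cup b\cup c\cup d=0\quad\text{in }\h^4(X). \]
\end{maintheorem}

The condition on $c$ is automatic when $p$ is odd. The second theorem says that the
proper subproducts do not detect this obstruction.

\begin{maintheorem}\label{thmB}
Let $M\ge2$. There exist a smooth, connected, projective complex variety $X_M$ and
$a,b,c,d\in\h^1(X_M)$ such that:
\begin{enumerate}
\item one has $c\cup c=0$ and $a\cup b\cup c\cup d\neq0$ in $\h^*(X_M)$;
\item the products $\langle a,b,c^{[m]}\rangle$ and $\langle b,c^{[m]},d\rangle$
vanish over $\C(X_M)$ for $2\le m\le M$.
\end{enumerate}
Moreover, there are surjective morphisms $X_{M+1}\to X_M$ compatible with the four
classes.
\end{maintheorem}

The variety $X_M$ is a bundle over an abelian surface, whose fibre is a product of
compactified splitting varieties. We get (1) by showing that this bundle has a
continuous section. Each product in (2) involves only three of the four classes, so
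it suffices to find sections over real tori of dimension three, where there is a
single obstruction to compute.

Two ideas in this computation come from elsewhere. The role of commuting pairs goes
back to Bogomolov's formula for the unramified Brauer group \cite{Bo}. The module
formed by the second and third diagonals was used by Harpaz and Wittenberg \cite{HW}
to study the Brauer groups of splitting varieties.

\[ \star\star\star \]

{\em Organization of the paper.} Section \ref{sec-prelim} contains the group theory
that we need. Theorem \ref{thmA} is proved in \S\ref{sec-cup}. In \S\ref{sec-split}
we give a criterion for a splitting variety to have a section over a three-torus,
and in \S\ref{sec-explicit} we check it for our two families. Theorem \ref{thmB} and
the Main Theorem are deduced in \S\ref{sec-main}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The group $N$ and its abelianization}
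Fix $r\ge4$, put $U=\U_{r+1}$, and let $N$ be the kernel of $s\colon U\to\F_p^r$.
The group $N$ is generated by the $e_{ij}$ with $j\ge i+2$, and these satisfy
\begin{equation}\label{eq-pres}
e_{ij}^p=1,\qquad [e_{ij},e_{jk}]=e_{ik},\qquad
[e_{ij},e_{kl}]=1\quad(j\ne k,\ l\neq i).
\end{equation}
This is a presentation of $N$. Indeed, the relations allow one to rewrite any word
as an ordered product of the generators with exponents between $0$ and $p-1$, and
there are $|N|$ such products.

It follows that $B:=N^{\rm ab}$ is an $\F_p$-vector space with basis
\[ u_i=\text{class of }e_{i,i+2}\quad(1\le i\le r-1),\qquad
   v_i=\text{class of }e_{i,i+3}\quad(1\le i\le r-2). \]
The class of $g\in N$ is $\sum g_{i,i+2}\,u_i+\sum g_{i,i+3}\,v_i$. Terms with an
index out of range are understood to be zero. Conjugation by $\sigma\in U$ acts on
$B$ by
\begin{equation}\label{eq-action}
(\sigma-1)u_i=s_{i-1}(\sigma)\,v_{i-1}-s_{i+2}(\sigma)\,v_i,\qquad (\sigma-1)v_i=0.
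\end{equation}

\subsection{Commuting pairs}
Two commuting elements of $N$ define a homomorphism $\Z^2\to N$, and so a class in
$\h_2(N)$. The next lemma says that the Bogomolov multiplier of $N$ is trivial.
Results of this kind are known (see \cite{Mi,HW}); we include the short proof.

\begin{lem}\label{lem-B0}
The group $\h_2(N)$ is generated by the classes of commuting pairs.
\end{lem}

\begin{proof}
We have $\h^2(N,\Q/\Z)=\operatorname{Hom}(\h_2(N),\Q/\Z)$, and the value of a
central extension on a commuting pair is the commutator of two lifts. So let
$\widetilde N$ be a central extension of $N$ by $\Q/\Z$ in which commuting elements
have commuting lifts. We must split it.

If $k-i$ is $2$ or $3$, choose a lift $\tilde e_{ik}$ of $e_{ik}$ of order $p$; this
is possible because $\Q/\Z$ is divisible. If $k-i\ge4$, choose $j$ with
$i+2\le j\le k-2$, let $x,y$ be any lifts of $e_{ij},e_{jk}$, and put
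$\tilde e_{ik}=[x,y]$. This element does not depend on the lifts. It commutes with
$x$ and $y$, so $\tilde e_{ik}^{\,p}=[x^p,y]=1$.

It does not depend on $j$ either. Let $j'$ be a different choice, with lifts $x',y'$
of $e_{ij'},e_{j'k}$. Among $x,x',y,y'$, the only non-commuting pairs are $(x,y)$
and $(x',y')$, and their commutators commute with all four elements. Hence
\[ [xx',\,y{y'}^{-1}]=[x,y]\,[x',y']^{-1}. \]
The right-hand side maps to $1$ in $N$. Thus $xx'$ and $y{y'}^{-1}$ lift commuting
elements, so they commute, and $[x,y]=[x',y']$.

The $\tilde e_{ik}$ therefore satisfy all the relations \eqref{eq-pres}, and they
define a splitting.
\end{proof}

\subsection{Homology of a lattice}\label{subsec-lattice}
Let $\Lambda$ be a free abelian group of finite rank, written multiplicatively, and
let $I\subset\Z[\Lambda]$ be the augmentation ideal. For a $\Lambda$-module $P$, put
$C(P)=I\otimes_{\Z[\Lambda]}P$, and write $[\sigma]x$ for $(\sigma-1)\otimes x$. The
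functor $C$ is right exact, and
\[ \h_1(\Lambda,P)=\ker\big(C(P)\to P\big). \]
For $\sigma,\tau\in\Lambda$ and $x\in P$, we have
\begin{align}
[\sigma\tau]x&=[\sigma]\tau x+[\tau]x,\label{eq-prod}\\
[\sigma](\tau-1)x&=[\tau](\sigma-1)x.\label{eq-swap}
\end{align}

\section{The fundamental cup-product identity}\label{sec-cup}

\subsection{Proof of Theorem \ref{thmA}}
Put $n=m+3$ and $(x_1,\dots,x_n)=(a,b,c^{[m]},d)$. A defining system over $\C(X)$ is
unramified away from a divisor $D$, so it gives a homomorphism
\[ \rho\colon\pi_1(X\smallsetminus D)\longrightarrow\overline\U_{n+1} \]
with near-diagonal $(x_1,\dots,x_n)$. Pull-back along a birational morphism of
smooth projective varieties is injective in cohomology. After blowing up, we may
thus assume that the irreducible components $D_k$ of $D$ are smooth.

Let $g_k$ be the image under $\rho$ of a meridian of $D_k$. The $x_i$ are defined on
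all of $X$, so $s(g_k)=0$. Consequently the entries $t_i(g_k)$ do not depend on the
choice of the meridian.

\begin{lem}\label{lem-divisor}
The class $a\cup b\in\h^2(X)$ is a linear combination of the classes $[D_k]$ for
which $t_1(g_k)\ne0$.
\end{lem}

\begin{proof}
The class $a\cup b$ is the obstruction to lifting the map $X\to B(\F_p^2)$ defined
by $(a,b)$ to $B\U_3$. The upper-left block of $\rho$ provides a lift over
$X\smallsetminus D$. Hence $a\cup b$ is the image of a relative obstruction class in
\[ \h^2(X,X\smallsetminus D)=\bigoplus_k\F_p\cdot[D_k]. \]
The coefficient of $[D_k]$ is found by restricting to a small disc transverse to
$D_k$ at a general point. It is the monodromy of the lift around the boundary of the
disc, which is $t_1(g_k)$ up to sign.
\end{proof}

\begin{lem}\label{lem-propagate}
If $t_1(g_k)\neq0$, then $c\cup d$ restricts to zero in $\h^2(D_k)$.
\end{lem}

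\begin{proof}
Write $t_i=t_i(g_k)$, and let $D_k^\circ$ be the complement in $D_k$ of the other
components. A loop in $D_k^\circ$ can be pushed off $D_k$ to a loop that commutes
with the meridian. Let $h$ be its image under $\rho$. Comparing the $(i,i+3)$ entries
of $hg_k$ and $g_kh$ gives $s_i(h)\,t_{i+1}=t_i\,s_{i+2}(h)$. These entries make
sense in $\overline\U_{n+1}$, as $n\ge5$. Since $\pi_1(D_k^\circ)\to\pi_1(D_k)$ is
onto, we obtain
\begin{equation}\label{eq-chain}
t_{i+1}\,x_i=t_i\,x_{i+2}\quad\text{in }\h^1(D_k),\qquad 1\le i\le n-2.
\end{equation}

We may assume that $c\neq0$ on $D_k$. For $1\le i\le n-3$ we have $x_{i+2}=c$, so
\eqref{eq-chain} shows that $t_i\ne0$ implies $t_{i+1}\neq0$. As $t_1\ne0$, we get
$t_{n-2}\ne0$. Now $x_{n-2}=c$ because $m\ge2$, and \eqref{eq-chain} for $i=n-2$
reads $t_{n-1}\,c=t_{n-2}\,d$. Thus $d$ is a multiple of $c$ on $D_k$, and we
conclude from $c\cup c=0$.
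\end{proof}

Let $\iota_k\colon D_k\to X$ be the inclusion. The projection formula gives
$[D_k]\cup c\cup d=\iota_{k*}\iota_k^*(c\cup d)$, which is zero whenever
$t_1(g_k)\ne0$, by Lemma \ref{lem-propagate}. By Lemma \ref{lem-divisor} we have
$a\cup b\cup c\cup d=0$. This proves Theorem \ref{thmA}.\qed

\subsection{First applications}

\begin{cor}\label{cor-prime-to-p}
Let $X,a,b,c,d$ be as in Theorem \ref{thmA}, and suppose that
$a\cup b\cup c\cup d\ne0$. Then no product $\langle a,b,c^{[m]},d\rangle$ with
$m\ge2$ is defined over a finite extension of $\C(X)$ of degree prime to $p$.
\end{cor}

\begin{proof}
Such an extension has a smooth projective model $f\colon X'\to X$. As $f_*f^*$ is
multiplication by the degree, $f^*$ is injective. Apply Theorem \ref{thmA} to $X'$.
\end{proof}

\begin{ex}
Let $E\to E'$ be an isogeny of degree $p$ between complex elliptic curves, and let
$X=E\times E'$. The induced map on $\h^1$ has rank one. So the component of the class
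of the graph in $\h^1(E)\otimes\h^1(E')$ has the form $b\cup c$, with $b,c\ne0$.
Complete these classes to bases $(a,b)$ of $\h^1(E)$ and $(c,d)$ of $\h^1(E')$. The
classes $a\cup b$, $b\cup c$ and $c\cup d$ are algebraic, so they vanish over
$\C(X)$, and $c\cup c=0$. However, $\langle a,b,c^{[m]},d\rangle$ is not defined for
any $m\ge2$.
\end{ex}

This example says nothing about the longer subproducts. To make them all vanish, we
now pass to splitting varieties.

\section{Splitting varieties}\label{sec-split}

\subsection{The construction}\label{subsec-construction}
We keep the notation $U$, $N$, $B$ of \S\ref{sec-prelim}. Let $V$ be the regular
representation of $U$ over $\C$, and let $V^\circ$ be the open subset on which $U$
acts freely. Its complement has complex codimension at least $3$, so $V^\circ$ is
$4$-connected. The group $U/N=\F_p^r$ acts on $Z^\circ=V^\circ/N$. By equivariant
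resolution of singularities, $Z^\circ$ has a smooth projective compactification $Z$
to which this action extends. Being unirational, $Z$ is simply connected \cite{Se}.

Let $\Lambda$ be a lattice, and let $w=(x_1,\dots,x_r)\colon\Lambda\to\F_p^r$ be a
homomorphism, which we call a \emph{word}. Then $\Lambda$ acts on $Z$ through $w$.
Writing $\Lambda_\R=\Lambda\otimes\R$, we form the fibre bundles
\[ E^\circ=(\Lambda_\R\times Z^\circ)/\Lambda\ \subset\
   E=(\Lambda_\R\times Z)/\Lambda\ \longrightarrow\ T=\Lambda_\R/\Lambda. \]
We write $Z_w$, $E_w$, $T_w$ when the word needs to be specified.

Put $\Gamma=U\times_{\F_p^r}\Lambda$. Then
$E^\circ=(\Lambda_\R\times V^\circ)/\Gamma$, so $\pi_1(E^\circ)=\Gamma$. The
projection $\Gamma\to U$ is a representation of $\pi_1(E^\circ)$ whose near-diagonal
is the pull-back of $(x_1,\dots,x_r)\in\h^1(T)^r$. In this sense $E^\circ$ splits the
Massey product.

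\subsection{Sections over a three-torus}
Assume now that $\Lambda$ has rank $3$, and orient $T$. Let $e\in\h^2(\Lambda,B)$ be
the class of the extension
\[ 0\longrightarrow B\longrightarrow\Gamma/[N,N]\longrightarrow\Lambda
   \longrightarrow1, \]
and put $\kappa=e\cap[T]\in\h_1(\Lambda,B)$.

Suppose that $g\in N$ commutes with some lift to $\Gamma$ of an element
$\sigma\in\Lambda$. In other words, $g$ commutes with some matrix whose near-diagonal
is $w(\sigma)$. The class of $g$ in $B$ is then fixed by $\sigma$, so that
$[\sigma]g\in\h_1(\Lambda,B)$. We call the classes obtained in this way
\emph{inertial}, and we let $\mathscr I$ be the subgroup that they generate.

\begin{prop}\label{prop-section}
If $\kappa\in\mathscr I$, then $E\to T$ has a continuous section.
\end{prop}

The proof rests on the fact that the tori defined by commuting pairs can be filled
in the compactification.

\begin{lem}\label{lem-solid}
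Let $\tilde\sigma\in\Gamma$ and $1\ne g\in N$ commute, and let $\sigma\in\Lambda$ be
the image of $\tilde\sigma$. There is a map of fibre bundles from a solid torus
$S\to S^1$ to $E\to T$, covering the straight loop $\sigma$, which sends
$\partial S$ into $E^\circ$. Under this map the meridian goes to $g$, and a longitude
goes to $\tilde\sigma$.
\end{lem}

\begin{proof}
Let $h\in U$ be the image of $\tilde\sigma$, let $A=\langle g,h\rangle$, and let $q$
be the order of $g$. The group $A$ is abelian and $A/\langle g\rangle$ is cyclic.
Choose characters $\chi_1,\chi_2\colon A\to\C^\times$ with
$\chi_1(g)=\exp(2\pi i/q)$ and $\ker\chi_2=\langle g\rangle$. They define an action
of $A$ on $\C^2$, and the orbit of $(1,1)$ is free. By interpolating on this orbit
and averaging, we find an $A$-equivariant polynomial map $f\colon\C^2\to V$ with
$f(1,1)\in V^\circ$.

The induced rational map $\C^2\dashrightarrow Z$ is invariant under $g$, because
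$g\in N$. It therefore has the form $(y_1,y_2)\mapsto\varphi(y_1^q,y_2)$. As $Z$ is
projective, the rational map $\varphi$ is regular outside a finite set. For all but
finitely many $y\in\C$, then, $\varphi$ is regular at $(0,y)$, and $(0,y)$ lies on no
component of $f^{-1}(V\smallsetminus V^\circ)$ other than the line $\{y_1=0\}$.
Choose a path $y(t)$, $0\le t\le1$, which avoids the exceptional values and satisfies
$y(1)=\chi_2(h)\,y(0)$.

For a small closed disc $\Delta\subset\C$ centred at $0$, the map
\[ \Phi\colon[0,1]\times\Delta\longrightarrow\Lambda_\R\times Z,\qquad
   \Phi(t,z)=\big(t\sigma,\ \varphi(z,y(t))\big), \]
is well defined. It sends $[0,1]\times\partial\Delta$ into
$\Lambda_\R\times Z^\circ$, and it satisfies
$\Phi(1,\chi_1(h)^qz)=\sigma\cdot\Phi(0,z)$. So it descends to a map $S\to E$, where
$S$ is the mapping torus of a rotation of $\Delta$. On the boundary, this map lifts
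to $\Lambda_\R\times V^\circ$ as $(t,y_1)\mapsto(t\sigma,f(y_1,y(t)))$. The
equivariance of $f$ then gives the images of the meridian and of a longitude.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-section}]
Write $\h_*(T,E^\circ)$ for the homology of the mapping cylinder of $E^\circ\to T$
relative to $E^\circ$, and similarly for other bundles. The relative Serre spectral
sequence
\[ \h_i\big(T,\widetilde\h_{j-1}(Z^\circ)\big)\ \Longrightarrow\
   \h_{i+j}(T,E^\circ) \]
is natural for maps of bundles. Since $\h_1(Z^\circ)=B$ and
$\h_2(Z^\circ)=\h_2(N)$, it gives an exact sequence
\[ \h_2(N)\longrightarrow\h_3(T,E^\circ)\stackrel{\pi}{\longrightarrow}
   \h_1(\Lambda,B). \]
The composite $\h_3(T)\to\h_3(T,E^\circ)\to\h_1(\Lambda,B)$ is, up to sign, the
differential $d^2$ of the extension $\Gamma$. This differential is the cap-product
with $e$, again up to sign \cite{HS}. So $\pi([T])=\pm\kappa$.

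Let $K$ be the kernel of $\h_3(T,E^\circ)\to\h_3(T,E)$. A solid torus $S$ as in Lemma
\ref{lem-solid} is the mapping cylinder of $\partial S\to S^1$. It defines a class in
$\h_3(T,E^\circ)$, which lies in $K$ because $S$ maps to $E$. By naturality, the
image of this class under $\pi$ is $\pm[\sigma]g$. Hence $\pi(K)\supset\mathscr I$.

If $\tilde\sigma\in N$, the solid torus lies in a single fibre $Z$. So the classes of
commuting pairs die in $\h_2(Z)$, and by Lemma \ref{lem-B0} the map
$\h_2(N)\to\h_2(Z)$ is zero. Hence $K\supset\ker\pi$. As $\kappa\in\mathscr I$, we
conclude that $[T]$ maps to zero in $\h_3(T,E)$.

Because $Z$ is simply connected, the spectral sequence for $E$ identifies
$\h_3(T,E)$ with the group of coinvariants $\pi_2(Z)_\Lambda$. Give $T$ its usual
cell structure, with a single $3$-cell. A section exists over the $2$-skeleton, and
the obstruction to extending it is an element $o\in\pi_2(Z)$. The class of $o$ in
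$\pi_2(Z)_\Lambda$ is, up to sign, the image of $[T]$, so it is zero. But
$\pi_2(Z)_\Lambda=\h^3(T,\pi_2(Z))$, so the obstruction cocycle is a coboundary.
After a modification on the $2$-cells, the section extends to $T$.
\end{proof}

\section{Explicit computations}\label{sec-explicit}

Throughout this section $m\ge2$ and $r=m+2$. We shall use the following remark. Let
$W\subset B$ be spanned by some of the $v_i$, so that $\Lambda$ acts trivially on
$W$. Since $C$ is right exact, in order to prove $\kappa\in\mathscr I$ it is enough
to check that:
\begin{enumerate}
\item[(i)] $[\sigma]v\in\mathscr I$, for $\sigma$ in a basis of $\Lambda$ and $v$ in
a basis of $W$;
\item[(ii)] the image $\bar\kappa$ of $\kappa$ in $C(B/W)$ lies in the image of
$\mathscr I$.
\end{enumerate}

\begin{prop}\label{prop-left}
Let $\alpha,\beta,\gamma$ be a basis of $\Lambda$, and let $a,b,c$ be the dual basis
of $\operatorname{Hom}(\Lambda,\F_p)$. For the word $w=(a,b,c^{[m]})$, one has
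$\kappa\in\mathscr I$.
\end{prop}

\begin{proof}
Take $W=\langle v_1,v_2\rangle$. The matrices $e_{12}$ and $e_{23}$ have
near-diagonals $w(\alpha)$ and $w(\beta)$. Both commute with $e_{13}$ and $e_{14}$,
and $e_{23}$ also commutes with $e_{25}$ and, when $r\ge6$, with $e_{47}$. Therefore
\begin{equation}\label{eq-short}
[\alpha]u_1,\quad[\beta]u_1,\quad[\alpha]v_1,\quad[\beta]v_1,\quad
[\beta]v_2,\quad[\beta]v_4\ \in\ \mathscr I.
\end{equation}

Let us check (i). From \eqref{eq-action} and \eqref{eq-swap}, we find
\begin{align*}
[\alpha]v_2&=[\alpha](\beta-1)u_3=[\beta](\alpha-1)u_3=0,\\
[\gamma]v_1&=[\gamma](\alpha-1)u_2=[\alpha](\gamma-1)u_2=-[\alpha]v_2=0,\\
[\gamma]v_2&=[\gamma](\beta-1)u_3=[\beta](\gamma-1)u_3=-[\beta]v_3.
\end{align*}
If $r=4$, then $v_3=0$. If $r\ge5$, then
\[ [\beta](v_3-v_4)=[\beta](\gamma-1)u_4=[\gamma](\beta-1)u_4=0, \]
so $[\beta]v_3=[\beta]v_4\in\mathscr I$. Together with \eqref{eq-short}, this proves
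(i).

For (ii), note that $\alpha$ and $\beta$ act trivially on $B/W$, and that
\[ B/W=\F_pu_1\oplus\F_pu_2\oplus B' \]
as a $\Lambda$-module, where $B'$ is spanned by the $u_i$ and $v_i$ with $i\ge3$. The
first two components of $e$ are the classes $a\cup b$ and $b\cup c$ of the
corresponding $3\times3$ blocks. The third component comes from the block obtained by
deleting the first two rows and columns. It is zero, because $\Lambda$ lifts to that
block: send $\alpha$ and $\beta$ to $1$, and $\gamma$ to a Jordan block. The classes
$a\cup b$ and $b\cup c$ are Poincar\'e dual to $\gamma$ and $\alpha$, with a common
sign. Hence
\[ \bar\kappa=\pm\big([\gamma]u_1+[\alpha]u_2\big). \]

For $\varepsilon,\eta\in\{0,1\}$, let $J$ be the nilpotent matrix with near-diagonal
$(\varepsilon,\eta,1,\dots,1)$ and with zeros elsewhere. The matrix $1+J$ has
near-diagonal $w(\alpha^\varepsilon\beta^\eta\gamma)$, and it commutes with
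$1+J^2\in N$. The class of $1+J^2$ in $B$ is
\[ g_{\varepsilon\eta}=\varepsilon\eta\,u_1+\eta\,u_2+u_3+\dots+u_{r-1}. \]
So $\theta_{\varepsilon\eta}=[\alpha^\varepsilon\beta^\eta\gamma]\,
g_{\varepsilon\eta}$ is inertial. The image of $g_{\varepsilon\eta}$ in $B/W$ is
fixed by $\alpha$, by $\beta$ and by $\alpha^\varepsilon\beta^\eta\gamma$, hence by
all of $\Lambda$. By \eqref{eq-prod}, we have in $C(B/W)$
\[ \theta_{\varepsilon\eta}=\varepsilon[\alpha]g_{\varepsilon\eta}
   +\eta[\beta]g_{\varepsilon\eta}+[\gamma]g_{\varepsilon\eta}, \]
and therefore
\[ \theta_{11}-\theta_{10}-\theta_{01}+\theta_{00}
   =[\alpha]u_1+[\beta]u_1+\big([\gamma]u_1+[\alpha]u_2\big). \]
In view of \eqref{eq-short}, this proves (ii).
\end{proof}

\begin{prop}\label{prop-right}
Let $\beta,\gamma,\delta$ be a basis of $\Lambda$, and let $b,c,d$ be the dual basis
of $\operatorname{Hom}(\Lambda,\F_p)$. For the word $w=(b,c^{[m]},d)$, one has
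$\kappa\in\mathscr I$.
\end{prop}

\begin{proof}
Take $W=\langle v_1,v_{r-2}\rangle$. The matrices $e_{12}$ and $e_{r,r+1}$ have
near-diagonals $w(\beta)$ and $w(\delta)$. Since $e_{12}$ commutes with $e_{14}$ and,
when $r\ge5$, with $e_{36}$, the classes $[\beta]v_1$ and $[\beta]v_3$ lie in
$\mathscr I$. Next,
\begin{align*}
[\delta]v_1&=-[\delta](\gamma-1)u_1=-[\gamma](\delta-1)u_1=0,\\
[\gamma]v_1&=[\gamma](\beta-1)u_2=[\beta](\gamma-1)u_2=-s_4(\gamma)\,[\beta]v_2.
\end{align*}
If $r=4$, then $s_4(\gamma)=0$. If $r\ge5$, then
\[ [\beta]\big(v_2-s_5(\gamma)v_3\big)=[\beta](\gamma-1)u_3
   =[\gamma](\beta-1)u_3=0, \]
so $[\beta]v_2\in\mathscr I$. This proves (i) for $v_1$. Reversing the order of the
indices exchanges $\beta$ and $\delta$, preserves \eqref{eq-action} up to sign, and
preserves the commutation of elementary matrices. So (i) holds for $v_{r-2}$ as well.

For (ii), we have $B/W=\F_pu_1\oplus\F_pu_{r-1}\oplus B'$, where $B'$ belongs to the
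block with indices $2,\dots,r$. As in the previous proof, the components of $e$ are
$b\cup c$, $c\cup d$ and $0$. Hence
\[ \bar\kappa=\pm\big([\delta]u_1+[\beta]u_{r-1}\big). \]
Since $r\ge4$, the matrix $e_{r,r+1}$ commutes with $e_{13}$, and $e_{12}$ commutes
with $e_{r-1,r+1}$. Both terms are therefore inertial.
\end{proof}

\section{Critical sequences of every length}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $A=\C^2/L$ be an abelian surface. Choose a basis $\alpha,\beta,\gamma,\delta$ of
$L$, and let $a,b,c,d\in\h^1(A)$ be the dual basis. The ring $\h^*(A)$ is the
exterior algebra on these classes, so $c\cup c=0$ and $a\cup b\cup c\cup d\ne0$.

Let $w$ run through the words $(a,b,c^{[m]})$ and $(b,c^{[m]},d)$ with
$2\le m\le M$. Those of the first kind are words on $L/\langle\delta\rangle$, and
those of the second kind are words on $L/\langle\alpha\rangle$. In particular $L$
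acts on each $Z_w$, through $L/pL$. Put
\[ X_M=\Big(\C^2\times\prod_wZ_w\Big)\Big/L. \]
This is the quotient of $(\C^2/pL)\times\prod_wZ_w$ by a free algebraic action of the
finite group $L/pL$. So it is a smooth, connected, projective variety. Forgetting
factors gives the morphisms $X_{M+1}\to X_M$ and $X_M\to A$, and we pull the four
classes back along the latter.

As a topological bundle, $X_M\to A$ is the fibre product of the pull-backs of the
bundles $E_w\to T_w$ along the projections of real tori $A\to T_w$. By Propositions
\ref{prop-section}, \ref{prop-left} and \ref{prop-right}, each $E_w\to T_w$ has a
continuous section. Hence $X_M\to A$ has one, and $\h^*(A)\to\h^*(X_M)$ is injective.
This proves (1).

For each $w$, the preimage of $E_w^\circ$ is a dense Zariski-open subset of $X_M$. By
\S\ref{subsec-construction}, its fundamental group has a representation in
$\U_{m+3}$ with near-diagonal $w$. By the Riemann existence theorem, this gives a
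representation of $G_{\C(X_M)}$ with the same near-diagonal. This proves (2).
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $F_\infty=\bigcup_M\C(X_M)$, and let $F$ be the fixed field of a Sylow
$p$-subgroup of $G_{F_\infty}$. Every proper block of $(a,b,c^{[m]},d)$ lies in
$(a,b,c^{[m]})$ or in $(b,c^{[m]},d)$. By Theorem \ref{thmB}(2), all the proper
subproducts vanish over $F$.

The field $F$ is a directed union of finite extensions of the fields $\C(X_M)$, each
of degree prime to $p$. A defining system for $\langle a,b,c^{[m]},d\rangle$ over $F$
would descend to one of them. This is impossible, by Theorem \ref{thmB}(1) and
Corollary \ref{cor-prime-to-p}.
\end{proof}

We end with three complements. The first bounds the size of the field when the length
is fixed.

\begin{cor}\label{cor-fourfold}
For every prime $p$ and every $n\ge5$, the function field of some smooth projective
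complex fourfold has a critical sequence of length $n$ whose Massey product is not
defined.
\end{cor}

\begin{proof}
Put $m=n-3$, and let $Y\subset X_m$ be a general complete intersection of very ample
divisors, of dimension $4$. It meets the open subsets that carry the representations
of Theorem \ref{thmB}(2), so the proper subproducts of
$\langle a,b,c^{[m]},d\rangle$ vanish over $\C(Y)$. By the Lefschetz hyperplane
theorem, $\h^4(X_m)\to\h^4(Y)$ is injective. Now apply Theorem \ref{thmA} to $Y$.
\end{proof}

The second shows that the repetition of $c$ is not essential.

\begin{cor}
Let $k$ be a field of characteristic zero, let $p$ be a prime and let $n\ge5$. Some
finitely generated extension of $k$ has a critical sequence of $n$ linearly
independent classes whose Massey product is not defined.
\end{cor}

\begin{proof}
Let $H\subset\U_n\times\U_n$ consist of the pairs $(g,g')$ with
$s_{i+1}(g)=s_i(g')$ for $1\le i\le n-2$. The characters
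$s_1(g),\dots,s_{n-1}(g),s_{n-1}(g')$ of $H$ are linearly independent. Let $R$ be the
regular representation of $H$, and put $K=k(R)^H$. These characters give independent
classes $x_1,\dots,x_n\in\h^1(K)$, all of whose proper subproducts vanish.

Suppose that $\langle x_1,\dots,x_n\rangle$ is defined over $K$. Then it is defined
over $k_0(R)^H$ for a finitely generated subfield $k_0$ of $k$, which we may embed in
$\C$. The defining system spreads out to a dense open subset $O$ of the free locus in
$R_{\C}/H$. Let $F$ be the field of the Main Theorem, and put $m=n-3$. The
representations attached to $(a,b,c^{[m]})$ and $(b,c^{[m]},d)$ define a homomorphism
$G_F\to H$. By versality \cite[Part I, \S5]{GMS}, the corresponding $H$-torsor is the
fibre of $R\to R/H$ at an $F$-point of $O$. Pulling back the defining system along
this point shows that $\langle a,b,c^{[m]},d\rangle$ is defined over $F$, a
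contradiction.
\end{proof}

The last is the classification announced in the Introduction.

\begin{cor}
Let $p$ be a prime and let $n\ge3$. The following are equivalent:
\begin{enumerate}
\item Over every field, a Massey product of $n$ classes in $\h^1(F,\F_p)$ vanishes as
soon as its proper subproducts vanish.
\item One has $n=3$.
\end{enumerate}
\end{cor}

\begin{proof}
A triple product whose two cup-products vanish is defined, and so it vanishes by
\cite{Ma,EM,MT2}. For $n=4$, Merkurjev and Scavia \cite[Theorem 1.3]{MS3} construct,
for every $p$, a field with four classes whose consecutive cup-products vanish and
whose Massey product is not defined. The two triple subproducts vanish by the case
$n=3$, so (1) fails. For $n\ge5$, apply the Main Theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} F.~A. Bogomolov. The Brauer group of quotient spaces by linear group
actions. {\em Math. USSR-Izv.}, 30:455--485, 1988.

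\bibitem{Dw} W.~G. Dwyer. Homology, Massey products and maps between groups.
{\em J. Pure Appl. Algebra}, 6:177--190, 1975.

\bibitem{EM} I.~Efrat and E.~Matzri. Triple Massey products and absolute Galois
groups. {\em J. Eur. Math. Soc.}, 19:3629--3640, 2017.

\bibitem{GMS} S.~Garibaldi, A.~Merkurjev and J.-P. Serre. {\em Cohomological
invariants in Galois cohomology}. University Lecture Series 28, Amer. Math. Soc.,
2003.

\bibitem{GMT} P.~Guillot, J.~Min\'a\v{c} and A.~Topaz. Four-fold Massey products in
Galois cohomology. With an appendix by O.~Wittenberg. {\em Compos. Math.},
154:1921--1959, 2018.

\bibitem{HW} Y.~Harpaz and O.~Wittenberg. The Massey vanishing conjecture for number
fields. {\em Duke Math. J.}, 172:1--41, 2023.

\bibitem{HS} G.~Hochschild and J.-P. Serre. Cohomology of group extensions.
{\em Trans. Amer. Math. Soc.}, 74:110--134, 1953.

\bibitem{HoW} M.~J. Hopkins and K.~G. Wickelgren. Splitting varieties for triple
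Massey products. {\em J. Pure Appl. Algebra}, 219:1304--1319, 2015.

\bibitem{Is} D.~C. Isaksen. When is a fourfold Massey product defined?
{\em Proc. Amer. Math. Soc.}, 143:2235--2239, 2015.

\bibitem{Ma} E.~Matzri. Triple Massey products in Galois cohomology.
arXiv:1411.4146.

\bibitem{MS1} A.~Merkurjev and F.~Scavia. Degenerate fourfold Massey products over
arbitrary fields. {\em J. Eur. Math. Soc.}, 28:3499--3537, 2026.

\bibitem{MS2} A.~Merkurjev and F.~Scavia. The Massey vanishing conjecture for
fourfold Massey products modulo 2. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 2025.

\bibitem{MS3} A.~Merkurjev and F.~Scavia. Non-formality of Galois cohomology modulo
all primes. {\em Compos. Math.}, 2025. arXiv:2309.17004.

\bibitem{Mi} I.~M. Michailov. Bogomolov multipliers for unitriangular groups.
{\em C. R. Acad. Bulgare Sci.}, 68, 2015.

\bibitem{MT1} J.~Min\'a\v{c} and N.~D. T\^an. Triple Massey products and Galois
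theory. {\em J. Eur. Math. Soc.}, 19:255--284, 2017.

\bibitem{MT2} J.~Min\'a\v{c} and N.~D. T\^an. Triple Massey products vanish over all
fields. {\em J. London Math. Soc.}, 94:909--932, 2016.

\bibitem{MTT} J.~Min\'a\v{c}, N.~D. T\^an and N.~X. Tho. Counterexamples to the
Massey Vanishing Conjecture for odd primes. arXiv:2612.45703.

\bibitem{Se} J.-P. Serre. On the fundamental group of a unirational variety.
{\em J. London Math. Soc.}, 34:481--484, 1959.

\end{thebibliography}
\end{document}
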